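\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\BH}{\mathbf{H}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Generic Uniqueness for Surface Group Representations]{Generic Uniqueness of Area Minimizing Surfaces for Quasi-Fuchsian and Hitchin Representations}
\author{Claude}
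\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic quasi-Fuchsian $3$-manifold $S\times\BR$ contains exactly one area minimizing surface homotopic to $S$. We also prove that a generic Hitchin representation, into a split real group of any rank, has exactly one equivariant area minimizing surface in the symmetric space. In both cases uniqueness holds on an open dense set of full measure in the finite dimensional deformation space. Consequently, the parametrizations by minimal surfaces proposed by Uhlenbeck and by Labourie, which fail globally, exist off a closed set of codimension at least one.
\end{abstract}

\maketitle

\section{Introduction}

An area minimizing surface need not be unique, but one expects a tie between two minimizers to be an accident. For curves in $\BR^3$ this was confirmed by Tromba \cite{Tr} and Morgan \cite{Mo}, and White \cite{Wh} proved a general theorem for minimal submanifolds of fixed topological type. Coskunuzer found a topological approach, based on the disjointness of minimizers with disjoint boundaries. He applied it to curves in the sphere at infinity of $\BH^3$ \cite{C1} and to curves in the boundary of a mean convex $3$-manifold \cite{C2}; see also \cite{CE}. More recent results treat higher codimension \cite{CMMS}, nonlocal minimal surfaces \cite{DFV} and isoperimetric regions \cite{Ni}.

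In these theorems the data vary in an infinite dimensional space. A tie can then be broken by a local perturbation, or by pushing the boundary to one side. The version of the Plateau problem that arises in the study of geometric structures has no such freedom. There the boundary is the limit curve of a representation $\rho$ of a closed surface group $\pi_1(S)$, the surface is $\rho$-equivariant, and area is measured in the quotient. The curve depends on finitely many parameters, and a deformation cannot be localized. The theorems above do not apply to such families.

Two cases have received particular attention. The first is the space $\QF$ of quasi-Fuchsian $3$-manifolds homeomorphic to $S\times \BR$. Each of them contains an embedded area minimizing surface homotopic to $S$ \cite{SY}, \cite{SU}, \cite{FHS}. Uhlenbeck \cite{Uh} proposed to use the conformal structure and the second fundamental form of a minimal surface as parameters for the manifold. She proved uniqueness when the principal curvatures lie in $(-1,1)$. In general there can be several minimal surfaces \cite{An}, and even arbitrarily many as the genus grows \cite{HW}.

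The second case is the Hitchin component $\Hit(G)$ of a split real Lie group $G$ \cite{H2}. Labourie \cite{L2} showed that every Hitchin representation has an equivariant area minimizing surface in the symmetric space of $G$. He conjectured that there is no other equivariant minimal surface. This would identify $\Hit(G)$ with a holomorphic vector bundle over Teichm\"uller space, compatibly with the mapping class group $\Mod(S)$. The conjecture holds in rank two \cite{L3}. Markovi\'c \cite{Ma} disproved it for $\PSL(2,\BR)^3$. Sagman and Smillie \cite{SS} disproved it in every rank at least three, and showed that even the area minimizer can fail to be unique.

We show that in both cases the area minimizer is generically unique. Call a subset of a real analytic manifold {\em thin} if it is closed and is locally contained in a finite union of real analytic submanifolds of positive codimension. The complement of a thin set is open, dense and of full measure. Let $S$ be a closed oriented surface of genus $g\geq2$.

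\vspace{.1in}

\noindent {\bf Theorem 3.3:} There is a $\Mod(S)$-invariant thin set $W\subset\QF$ such that every quasi-Fuchsian manifold outside $W$ contains exactly one area minimizing surface homotopic to $S$. This surface depends real analytically on the manifold.

\vspace{.1in}

\noindent {\bf Theorem 4.3:} Let $G$ be a connected, adjoint, split real semisimple Lie group. There is a $\Mod(S)$-invariant thin set $W\subset\Hit(G)$ such that every representation outside $W$ has exactly one equivariant area minimizing surface. This surface depends real analytically on the representation. Moreover, outside a countable union of thin sets, no two equivariant minimal surfaces for the same representation have equal area.

\vspace{.1in}

It follows that Uhlenbeck's parameters embed $\QF\setminus W$ as an open subset of the cotangent bundle of Teichm\"uller space (Corollary 3.4). Likewise, $\Hit(G)\setminus W$ embeds as an open subset of Labourie's bundle. In particular it has a natural $\Mod(S)$-invariant complex structure, in every rank (Corollary 4.4).

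Here is an outline of the proofs. By analyticity, if generic uniqueness fails then two different families of minimal surfaces have the same area function on an open set of representations. We make no attempt to find a deformation that breaks the tie. We show instead that {\em the germ of the area function determines the surface}.

In the quasi-Fuchsian case, we regard the area as a Hamiltonian for Goldman's symplectic form. Its flow moves a minimal surface through its associate family. Two surfaces with the same area function therefore have associate families with the same holonomies. These holonomies extend holomorphically to a parameter $\lambda\in\BC^*$. Their growth as $\lambda\to0$ recovers the measured foliations of the second fundamental form, and these foliations determine the surface.

In the Hitchin case, all minimal surfaces for all representations form a connected analytic manifold. The $1$-jet of the area is a proper analytic immersion of this manifold. If two sheets of the immersion agree on an open set, then the agreement continues along every path, up to a Fuchsian representation. At a Fuchsian representation the minimizer is unique, which gives a contradiction.

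Several ingredients are borrowed. The Hamiltonian nature of the associate family goes back to Hitchin \cite{H1}, and for minimal surfaces in hyperbolic $3$-manifolds to Donaldson \cite{Do} and Taubes \cite{Ta}. Lemma 3.2 is a WKB estimate of the kind used in \cite{GMN} and \cite{Sc}. Our contribution is to use these tools, and the continuation argument of Section 4, to recover a minimal surface from its area function.

Section 2 recalls the energy function and reduces generic uniqueness to a statement about analytic families. Section 3 treats quasi-Fuchsian manifolds, and Section 4 treats Hitchin representations. Section 5 discusses the limits of the results.

\section{Preliminaries}

Let $\T$ be the Teichm\"uller space of $S$. We identify $T^*_\sigma\T$ with the space of holomorphic quadratic differentials on $(S,\sigma)$. In this section $(G,X,\R)$ denotes one of the following.

\begin{itemize}
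\item $G=\PSL(2,\BC)$, $X=\BH^3$, and $\R=\QF$.
\item $G$ is a connected, adjoint, split real semisimple group, $X$ is its symmetric space with a $G$-invariant metric, and $\R=\Hit(G)$.
\end{itemize}

Here $\Hit(G)$ is the component of the space of conjugacy classes of representations $\pi_1(S)\to G$ that contains the {\em Fuchsian} ones. These are the holonomies of oriented hyperbolic structures on $S$, composed with a fixed principal embedding $\PSL(2,\BR)\to G$. In both cases $\R$ is a real analytic manifold with tangent space $H^1(S,\mathfrak g_{\operatorname{Ad}\rho})$ at $\rho$, and its elements have trivial centralizer. The manifolds $\QF$ and $T^*\T$ both have real dimension $12g-12$.

\begin{lem}[\cite{Cr}, \cite{Sl}, \cite{We}]
For each $(\sigma,\rho)\in\T\times\R$ there is a unique $\rho$-equivariant harmonic map $f_{\sigma,\rho}:(\widetilde S,\sigma)\to X$. It minimizes energy among equivariant maps, and it depends real analytically on $(\sigma,\rho)$. Hence
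$$E(\sigma,\rho)=\frac12\int_S|df_{\sigma,\rho}|^2$$
is real analytic. The partial derivative $\partial_\sigma E\in T^*_\sigma\T$ is a fixed nonzero multiple of the Hopf differential of $f_{\sigma,\rho}$.
\end{lem}

Thus $\partial_\sigma E=0$ exactly when $f_{\sigma,\rho}$ is weakly conformal, and in that case $E(\sigma,\rho)$ is its area.

\begin{defn}
A {\em minimal surface} for $\rho$ is a $\rho$-equivariant weakly conformal harmonic map, taken up to reparametrizations of $S$ isotopic to the identity. We identify it with the corresponding critical point $\sigma$ of $E(\cdot,\rho)$. It is {\em area minimizing} if $\sigma$ is a global minimum of $E(\cdot,\rho)$.
\end{defn}

This is the usual notion, because $\inf_\sigma E(\sigma,\rho)$ is the infimum of the areas of all smooth equivariant maps. For $\rho\in\QF$, the area minimizing surfaces are precisely the smoothly embedded surfaces of least area homotopic to $S$ in $\BH^3/\rho(\pi_1(S))$ \cite{SY}, \cite{SU}, \cite{FHS}. In particular they are unbranched and stable.

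We need the properness theorem of \cite{SY}, \cite{SU}, \cite{L2} in a locally uniform form.

\begin{lem}
If $B\subset\R$ is compact and $C>0$, then $\{(\sigma,\rho)\in\T\times B \mid E(\sigma,\rho)\leq C\}$ is compact.
\end{lem}

\begin{proof}
Fix $\sigma_0\in\T$, with hyperbolic length function $\ell_0$. Let $\ell_\rho(\gamma)$ be the translation length of $\rho(\gamma)$ in $X$. The elements of $\R$ are Anosov, so their orbit maps are quasi-isometric embeddings with locally uniform constants \cite{L1}, \cite{GW}. Hence $\ell_\rho\geq c\,\ell_0$ for all $\rho\in B$, with $c>0$.

The conformal metric on $(S,\sigma)$ whose area form is the energy density of $f_{\sigma,\rho}$, taken without the factor $\frac12$, has area $2E$. In this metric every loop in the class $\gamma$ has length at least $\ell_\rho(\gamma)$. So the extremal lengths of simple closed curves satisfy
$$\operatorname{Ext}_\sigma(\gamma)\geq \frac{c^2\ell_0(\gamma)^2}{2C}\geq c'\operatorname{Ext}_{\sigma_0}(\gamma)$$
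for a uniform $c'>0$. By Kerckhoff's formula \cite{Ke}, $\sigma$ lies at bounded Teichm\"uller distance from $\sigma_0$.
\end{proof}

\begin{defn}
A {\em branch} over a nonempty open set $U\subset\R$ is a real analytic map $\sigma:U\to\T$ such that $\sigma(\rho)$ is a minimal surface for each $\rho\in U$. Its {\em area function} is $\rho\mapsto E(\sigma(\rho),\rho)$. Two branches over $U$ are {\em disjoint} if they differ at every point of $U$.
\end{defn}

Let $\Omega\subset\R$ be the set of points that have a neighborhood on which the area minimizing surface is unique and forms a branch. This set is open and $\Mod(S)$-invariant. Put $W=\R\setminus\Omega$.

\begin{lem}
{\rm (a)} If no open set carries two disjoint branches of area minimizing surfaces, then $W$ is thin.

{\rm (b)} Suppose that no open set carries two disjoint branches with the same area function. Then the representations with two different minimal surfaces of equal area lie in a countable union of thin sets.
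\end{lem}

\begin{proof}
We use three standard properties of globally subanalytic sets and maps \cite{DM}. They are closed under Boolean operations and projections. A subanalytic family of nonempty sets has a subanalytic selection. Finally, given finitely many subanalytic sets and maps, there is a finite decomposition into analytic cells, compatible with the sets, on which the maps are analytic.

(a) Let $B$ be a closed ball in an analytic chart of $\R$, and identify $\T$ analytically with $\BR^{6g-6}$. By Lemma 2.2, minimizers exist for all $\rho\in B$ and lie in a fixed closed ball $B'\subset\T$. They are described by the condition
$$E(\sigma,\rho)\leq E(\tau,\rho)\quad\mbox{for all }\tau\in B',$$
so they form a subanalytic subset of $B'\times B$. The set $N\subset B$ of points with at least two minimizers is therefore subanalytic. Select minimizers subanalytically, $\sigma_1:B\to B'$ and $\sigma_2:N\to B'$, with $\sigma_2\neq\sigma_1$ everywhere on $N$. Decompose $B$ into cells adapted to $N$, $\sigma_1$ and $\sigma_2$. By hypothesis no open cell lies in $N$. So every open cell lies in $\Omega$, and $W\cap B$ is covered by the cells of positive codimension.

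(b) Fix $B$ and an integer $k$. Let $N_k\subset B$ be the set of points with two different critical points of the same energy, at most $k$. By Lemma 2.2, $N_k$ is subanalytic. The same selection argument shows that it contains no open cell. Taking the closure does not raise the dimension of a subanalytic set, so $\overline{N_k}$ is thin. Now let $k$ vary, and cover $\R$ by countably many balls.
\end{proof}

\noindent{\bf Convention:} From now on, ``analytic'' means real analytic, and dimensions are real dimensions.

\section{Generic Uniqueness for Quasi-Fuchsian Manifolds}

In this section $\R=\QF$. We first recall the associate family of a minimal immersion. We then show that its holonomies determine the surface, and finally that they are determined by the area function.

An equivariant minimal immersion $\widetilde S\to\BH^3$ has an induced metric $h$ in a conformal class $\sigma$. Its second fundamental form is $\re q$, where $q$ is a holomorphic quadratic differential. The principal curvatures are $\pm|q|_h$, and the Gauss equation is
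\begin{equation}\label{gauss}
K_h=-1-|q|_h^2.
\end{equation}
The surface is stable if
\begin{equation}\label{stable}
\int_S|\nabla\varphi|^2+(2-2|q|_h^2)\varphi^2\ dA_h\geq0\qquad\mbox{for all }\varphi\in H^1(S).
\end{equation}
The pair $(h,q)$ determines the immersion up to an orientation preserving isometry, and so it determines $\rho$. The next lemma is the familiar uniqueness of the stable solution of (\ref{gauss}); compare \cite{Uh}.

\begin{lem}
For each $(\sigma,q)\in T^*\T$, at most one metric in the class $\sigma$ satisfies both {\rm(\ref{gauss})} and {\rm(\ref{stable})}. Consequently, for a branch of area minimizing surfaces over $U$, the map
$$\Theta:U\to T^*\T,\qquad \Theta(\rho)=(\sigma(\rho),q(\rho)),$$
is a homeomorphism onto an open set.
\end{lem}

\begin{proof}
Suppose that $h$ and $e^{2w}h$ are two such metrics. The two Gauss equations give
$$\Delta_h w=(e^{2w}-1)+|q|_h^2(e^{-2w}-1)\geq(2-2|q|_h^2)\,w,$$
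with strict inequality where $w\neq0$. If $w_+=\max(w,0)$ is not identically zero, then multiplying by $w_+$ and integrating contradicts (\ref{stable}). So $w\leq0$. Exchanging the two metrics gives $w=0$.

Hence $\Theta$ is injective. It is continuous by Lemma 2.1, so it is open by invariance of domain.
\end{proof}

Write locally $h=e^{2u}|dz|^2$ and $q=Q\,dz^2$. Let $L$ be a square root of the canonical bundle of $(S,\sigma)$. For $\lambda\in\BC^*$, define a connection on the sum of $L$ and $L^{-1}$ by the following formula in the local unitary frames:
\begin{equation}\label{family}
D^\lambda=d+\frac12
\begin{pmatrix}
u_z\,dz-u_{\bar z}\,d\bar z & \lambda^{-1}e^u\,dz-\overline Qe^{-u}\,d\bar z\\[2pt]
\lambda e^u\,d\bar z+Qe^{-u}\,dz & -u_z\,dz+u_{\bar z}\,d\bar z
\end{pmatrix}.
\end{equation}
For every $\lambda$, the flatness of $D^\lambda$ amounts to $Q_{\bar z}=0$ and $4u_{z\bar z}=e^{2u}+|Q|^2e^{-2u}$. These are the Codazzi and Gauss equations. Let $\rho^\lambda:\pi_1(S)\to\PSL(2,\BC)$ be the holonomy of $D^\lambda$. For each $\gamma\in\pi_1(S)$, the function $\tr^2\rho^\lambda(\gamma)$ is holomorphic in $\lambda\in\BC^*$.

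The connection $D^1$ is the Gauss--Weingarten system of the immersion, so $\rho^1=\rho$. If $\lambda=e^{i\theta}$, conjugation by a constant diagonal matrix turns $D^\lambda$ into the connection $D^1$ of the pair $(h,e^{-i\theta}q)$. Thus $\rho^{e^{i\theta}}$ is the holonomy of the {\em associate surface} with data $(h,e^{-i\theta}q)$.

For a quadratic differential $p$, let $\F(p)$ be its vertical measured foliation, with transverse measure $|\re\sqrt p|$. We write $i(\gamma,\F(p))$ for its intersection number with a curve $\gamma$.

\begin{lem}
Suppose that $q$ has only simple zeros. For all but countably many $\alpha\in\BR$, and every essential simple closed curve $\gamma$,
$$\lim_{\epsilon\to0^+}\epsilon\log\left|\tr^2\rho^{\epsilon^2e^{2i\alpha}}(\gamma)\right|=i\big(\gamma,\F(e^{-2i\alpha}q)\big).$$
Consequently, let $(\sigma_1,q_1)$ and $(\sigma_2,q_2)$ come from equivariant minimal immersions, and let $q_1$ and $q_2$ have only simple zeros. If $\rho_1^\lambda$ and $\rho_2^\lambda$ are conjugate for all $\lambda$ in an arc of the unit circle, then $(\sigma_1,q_1)=(\sigma_2,q_2)$ in $T^*\T$.
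\end{lem}

\begin{proof}
Put $p=e^{-2i\alpha}q$. After excluding countably many $\alpha$, we may assume that $p$ has no vertical saddle connection and no closed vertical leaf.

We first construct a good representative of $\gamma$. Take a closed geodesic homotopic to $\gamma$ for the flat metric $|p|$. Its transverse measure is $i(\gamma,\F(p))$ \cite[\S24]{St}, and none of its segments is vertical. At a zero of $p$, the three vertical rays cut a neighborhood into three sectors of angle $\pi$. The geodesic makes an angle of at least $\pi$ on each side, so it enters and leaves through different open sectors. Any two of the three sectors share a ray. On the union of these two sectors and their common open ray there is a coordinate $\zeta$ with $p=d\zeta^2$, in which the sectors are given by $\re\zeta<0$ and $\re\zeta>0$. So we can reroute the geodesic across this ray, away from the zero, while keeping $\re\zeta$ strictly monotone. This does not change the transverse measure.

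After smoothing, we have a closed curve $c:\BR/\mathbf Z\to S$ that is homotopic to $\gamma$, avoids the zeros, and is transverse to $\F(p)$. Choose the sign of $\sqrt p$ along $c$ so that $\mu(t)=\frac12\sqrt p\,(c'(t))$ has positive real part. Then $\mu$ is smooth and periodic, and
$$2\int_0^1\re\mu\,dt=i(\gamma,\F(p)).$$

Now let $\lambda=\epsilon^2e^{2i\alpha}$. Conjugate (\ref{family}) by the constant diagonal matrix that multiplies the upper right entry by $\epsilon e^{i\alpha}$. The connection becomes
$$d+\frac{e^{-i\alpha}}{2\epsilon}\begin{pmatrix}0&e^u\\Qe^{-u}&0\end{pmatrix}dz+O(1),$$
where the last term is bounded as $\epsilon\to0$. Evaluated on $c'$, the middle term has eigenvalues $\pm\mu/\epsilon$. Its eigenlines are smooth and periodic along $c$, and do not depend on $\epsilon$. In a periodic frame adapted to them, parallel transport is given by
$$y_1'=\epsilon^{-1}\mu\,y_1+O(|y|),\qquad y_2'=-\epsilon^{-1}\mu\,y_2+O(|y|).$$
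The ratio $v=y_2/y_1$ satisfies $v'=-2\epsilon^{-1}\mu v+O(1)$ for $|v|\leq1$. Since $\re\mu>0$, the closed unit disk is forward invariant when $\epsilon$ is small. By Brouwer's theorem, the holonomy fixes a line in this disk. The equation for $y_1$ shows that the corresponding eigenvalue $\Lambda$ satisfies
$$\log|\Lambda|=\epsilon^{-1}\int_0^1\re\mu\,dt+O(1).$$
As $\tr^2=(\Lambda+\Lambda^{-1})^2$, the limit formula follows.

For the last assertion, the holomorphic functions $\tr^2\rho_1^\lambda(\gamma)$ and $\tr^2\rho_2^\lambda(\gamma)$ agree on an arc, and hence on all of $\BC^*$. Choose $\alpha$ so that the limit formula holds for both surfaces, at $\alpha$ and at $\alpha+\pi/2$. Then $e^{-2i\alpha}q_1$ and $e^{-2i\alpha}q_2$ have equivalent vertical measured foliations, and equivalent horizontal ones. A nonzero point of $T^*\T$ is determined by this pair of foliations \cite[Theorem 3.1]{GM}.
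\end{proof}

We can now prove the first main result.

\begin{thm}
There is a $\Mod(S)$-invariant thin set $W\subset\QF$ such that every quasi-Fuchsian manifold outside $W$ contains exactly one area minimizing surface homotopic to $S$. This surface depends real analytically on the manifold.
\end{thm}

\begin{proof}
By Lemma 2.3(a), it suffices to rule out two disjoint branches of area minimizing surfaces.

Let $b(x,y)=2\re\tr(xy)$ on $\mathfrak{sl}(2,\BC)$. On Hermitian matrices this form gives the metric of $\BH^3$, and it makes Hermitian and skew-Hermitian matrices orthogonal. Goldman's symplectic form \cite{Go} on $\QF$ is
$$\omega([a],[a'])=\int_S b(a\wedge a'),$$
where $a$ and $a'$ are closed $1$-forms with values in the flat adjoint bundle.

Consider any branch $\sigma$ of area minimizing surfaces over an open set $U$, with area function $A$. Define an analytic vector field $\xi$ on $U$ by $\omega(\,\cdot\,,\xi)=dA$. It depends only on the function $A$. For $\rho\in U$, write $D^1=\nabla+\psi$, where $\nabla$ is unitary and
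$$\psi=\frac{e^u}2\begin{pmatrix}0&dz\\d\bar z&0\end{pmatrix}$$
is Hermitian. The form $\psi$ is the differential of the minimal immersion. Since $*dz=-i\,dz$, formula (\ref{family}) gives
\begin{equation}\label{circle}
D^{e^{i\theta}}=\nabla+\psi_\theta,\qquad\psi_\theta=(\cos\theta)\,\psi+(\sin\theta)\,{*\psi},\qquad\frac{d}{d\theta}D^{e^{i\theta}}=*\psi_\theta .
\end{equation}

\vspace{0.2cm}

\noindent\textbf{Claim 1:} $\xi(\rho)=[*\psi]$.

\vspace{0.2cm}

The form $*\psi$ is closed, because it is the derivative of a path of flat connections. Represent a tangent vector at $\rho$ by a path of flat connections $D_t=D^1+ta+O(t^2)$, with holonomies $\rho_t$. Keep the conformal structure $\sigma(\rho)$ and the Hermitian metric on the bundle fixed. This Hermitian metric defines a $\rho_t$-equivariant map to $\BH^3$. Its energy is
$$e(t)=\frac12\int_S b(\chi_t\wedge*\chi_t),$$
where $\chi_t$ is the Hermitian part of $D_t$. We have $e(t)\geq E(\sigma(\rho),\rho_t)$, with equality at $t=0$. So the two sides have the same derivative at $t=0$. Since $\partial_\sigma E=0$ along the branch,
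$$dA([a])=\partial_\rho E([a])=e'(0)=\int_S b(a\wedge*\psi)=\omega([a],[*\psi]).$$
This proves Claim 1.

\vspace{0.2cm}

\noindent\textbf{Claim 2:} For small $\theta$, the curve $\theta\mapsto\rho^{e^{i\theta}}$ is the integral curve of $\xi$ through $\rho$.

\vspace{0.2cm}

Let $(h,q)$ be the data of the branch at $\rho$. By Lemma 3.1, $\Theta(U)$ is open. So for small $\theta$ there is $\rho'\in U$ with $\Theta(\rho')=(\sigma(\rho),e^{-i\theta}q)$. Conditions (\ref{gauss}) and (\ref{stable}) involve only $|q|$, so $h$ satisfies them for $e^{-i\theta}q$ as well. By Lemma 3.1, the surface of the branch at $\rho'$ has induced metric $h$. It is therefore the associate surface, and $\rho'=\rho^{e^{i\theta}}$.

Claim 1, applied at $\rho'$, now gives $\xi(\rho^{e^{i\theta}})=[*\psi_\theta]$. By (\ref{circle}), this is the velocity of the curve. This proves Claim 2.

\vspace{0.2cm}

Suppose that $\sigma_1$ and $\sigma_2$ are disjoint branches of area minimizing surfaces over $U$. They have the same area function, and hence the same vector field $\xi$. The differentials with only simple zeros form an open dense subset of $T^*\T$. By Lemma 3.1, its preimages under $\Theta_1$ and $\Theta_2$ are open and dense in $U$. So we can choose $\rho\in U$ at which both $q_1$ and $q_2$ have only simple zeros.

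By Claim 2 and the uniqueness of integral curves, $\rho_1^{e^{i\theta}}=\rho_2^{e^{i\theta}}$ in $\QF$ for all small $\theta$. Lemma 3.2 gives $\sigma_1(\rho)=\sigma_2(\rho)$, a contradiction.
\end{proof}

Applying Lemma 3.1 to the branch of minimizers over $\Omega$ gives Uhlenbeck's parametrization on a dense set.

\begin{cor}
The conformal structure and the second fundamental form of the area minimizing surface define a $\Mod(S)$-equivariant homeomorphism from $\QF\setminus W$ onto an open subset of $T^*\T$.
\end{cor}

\begin{rmk}
In comparing the two branches, we used only that the surfaces are immersed, stable and of equal area. So two disjoint branches of stable minimal immersions never have the same area function.
\end{rmk}

\section{Generic Uniqueness for Hitchin Representations}

In this section $\R=\Hit(G)$. In higher rank we have no substitute for Lemma 3.2. We use instead the global structure of the set of all minimal surfaces,
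$$\M=\{(\sigma,\rho)\in\T\times\R\mid\partial_\sigma E(\sigma,\rho)=0\}.$$

We recall Hitchin's theorem \cite{H2}; see also \cite{L2}. Let $K_\sigma$ be the canonical bundle of $(S,\sigma)$, and let $d_1,\dots,d_r$ be the degrees of the basic invariant polynomials of $\mathfrak g$. Evaluating these polynomials on the $(1,0)$-part of $df_{\sigma,\rho}$ gives, for each fixed $\sigma$, a diffeomorphism
\begin{equation}\label{hitchin}
\R\longrightarrow\bigoplus_{k=1}^rH^0(S,K_\sigma^{d_k}).
\end{equation}
There is one summand of degree two for each simple factor of $G$. The Hopf differential of $f_{\sigma,\rho}$ is a linear combination of the components in these summands, with fixed nonzero coefficients. By Lemma 2.1, we conclude:
\begin{itemize}
\item[$(*)$] For each $\sigma$, the map $\R\to T^*_\sigma\T$, $\rho\mapsto\partial_\sigma E(\sigma,\rho)$, is a submersion. Its zero set is diffeomorphic to a vector space.
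\end{itemize}

To each minimal surface we assign the $1$-jet of the energy in the variable $\rho$:
$$j:\M\to T^*\R\times\BR,\qquad j(\sigma,\rho)=\big(\rho,\ \partial_\rho E(\sigma,\rho),\ E(\sigma,\rho)\big).$$
This is the classical map associated with a generating family in contact geometry.

\begin{lem}
$\M$ is a connected analytic manifold with $\dim\M=\dim\R$, and $j$ is a proper analytic immersion. There is a point $m_0\in\M$ with $j^{-1}(j(m_0))=\{m_0\}$.
\end{lem}

\begin{proof}
By $(*)$ and the implicit function theorem, $\M$ is a closed analytic submanifold of $\T\times\R$ of codimension $\dim\T$, and the projection $\M\to\T$ is a submersion. This projection is open, its fibers are nonempty and connected, and $\T$ is connected. So $\M$ is connected. Properness of $j$ follows from Lemma 2.2.

Suppose that a tangent vector $(\dot\sigma,\dot\rho)$ is in the kernel of $dj$. Then $\dot\rho=0$, and hence the mixed derivative satisfies
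$$\partial_\sigma\partial_\rho E\,(\dot\sigma,a)=0\qquad\mbox{for all }a\in T_\rho\R.$$
By $(*)$, the covectors $\partial_\sigma\partial_\rho E\,(\,\cdot\,,a)$ fill $T^*_\sigma\T$. So $\dot\sigma=0$, and $j$ is an immersion.

Finally, fix $\sigma_0\in\T$, and let $\rho_0$ be the corresponding Fuchsian representation. It preserves a totally geodesic plane $P\subset X$ of constant negative curvature, and the quotient of $P$ is conformal to $(S,\sigma_0)$. By uniqueness, every $f_{\sigma,\rho_0}$ takes values in $P$. It descends to a map from $(S,\sigma)$ to this quotient that is homotopic to the identity. The energy of a map of degree one is at least the area of the target, with equality exactly when the map is holomorphic. Therefore $E(\sigma,\rho_0)>E(\sigma_0,\rho_0)$ for all $\sigma\neq\sigma_0$. Take $m_0=(\sigma_0,\rho_0)$.
\end{proof}

\begin{lem}
No open subset of $\R$ carries two disjoint branches with the same area function.
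\end{lem}

\begin{proof}
Say that $m,m'\in\M$ are {\em partners} if $j(m)=j(m')$, and small neighborhoods of $m$ and $m'$ are mapped by $j$ to the same germ of submanifold at this point. Every point is its own partner. A proper immersion has finite fibers, so the number $n(m)$ of partners of $m$ is finite. We will show that $n$ is locally constant.

Fix $m$, and let $j^{-1}(j(m))=\{m_1,\dots,m_k\}$ with $m_1=m$. Choose disjoint open neighborhoods of these points on which $j$ is an embedding. By properness, there is an open neighborhood $O$ of $j(m)$ whose preimage lies in their union. Thus
$$j^{-1}(O)=V_1\sqcup\dots\sqcup V_k,\qquad m_i\in V_i,$$
where each $V_i$ is open and $j|_{V_i}$ is an embedding. Each $V_i$ is also closed in $j^{-1}(O)$, so $j:V_i\to O$ is proper. Hence $j(V_i)$ is a closed analytic submanifold of $O$.

Let $V\subset V_1$ be a connected open neighborhood of $m$. Let $Z_i$ be the set of points of $V$ that have a neighborhood mapped by $j$ into $j(V_i)$. This set is open. It is also closed in $V$. Indeed, if $x\in V$ is a limit of points of $Z_i$, then $j(x)\in j(V_i)$. Take analytic defining equations for $j(V_i)$ near $j(x)$. Their compositions with $j$ vanish on a nonempty open subset of a connected neighborhood of $x$, so they vanish on all of that neighborhood. Therefore $Z_i$ is either empty or equal to $V$.

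The submanifolds $j(V_i)$ all have the same dimension. So a point $x\in V$ has exactly one partner in $V_i$ if $x\in Z_i$, and none otherwise. It follows that $n$ is constant on $V$. Since $\M$ is connected and $n(m_0)=1$, we get $n\equiv1$.

Now let $\sigma_1$ and $\sigma_2$ be branches over $U$ with the same area function $A$. The maps $s_i(\rho)=(\sigma_i(\rho),\rho)$ are sections of $\M\to\R$. They are open embeddings, because $\dim\M=\dim\R$. Since $\partial_\sigma E=0$ on $\M$,
$$j(s_1(\rho))=(\rho,dA_\rho,A(\rho))=j(s_2(\rho))\qquad\mbox{for all }\rho\in U.$$
So $s_1(\rho)$ and $s_2(\rho)$ are partners, and hence they are equal.
\end{proof}

\begin{thm}
Let $G$ be a connected, adjoint, split real semisimple Lie group. There is a $\Mod(S)$-invariant thin set $W\subset\Hit(G)$ such that every representation outside $W$ has exactly one equivariant area minimizing surface. This surface depends real analytically on the representation. Moreover, outside a countable union of thin sets, no two equivariant minimal surfaces for the same representation have equal area.
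\end{thm}

\begin{proof}
Two branches of area minimizing surfaces over the same open set have the same area function. So Lemma 4.2 verifies the hypotheses of both parts of Lemma 2.3.
\end{proof}

Let $\mathcal E\to\T$ be Labourie's holomorphic vector bundle. Its fiber at $\sigma$ is the subspace of the right side of (\ref{hitchin}) on which the Hopf differential vanishes. For $G=\PSL(n,\BR)$, this fiber is $\bigoplus_{d=3}^nH^0(S,K_\sigma^d)$.

\begin{cor}
The area minimizing surface defines a $\Mod(S)$-equivariant diffeomorphism from $\Hit(G)\setminus W$ onto an open subset of $\mathcal E$. In particular, $\Hit(G)\setminus W$ has a $\Mod(S)$-invariant complex structure, for which the conformal class of the minimizer is a holomorphic submersion to $\T$.
\end{cor}

\begin{proof}
The maps (\ref{hitchin}) depend smoothly on $\sigma$ and are diffeomorphisms on each fiber. So they give an equivariant diffeomorphism $\M\to\mathcal E$. The minimizer is an equivariant analytic section of $\M\to\R$ over $\R\setminus W$, and such a section is an open embedding.
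\end{proof}

\begin{rmk}
For $G=\PSL(2,\BR)^n$, Theorem 4.3 is a statement about closed manifolds. For a generic choice of hyperbolic metrics $h_1,\dots,h_n$ on $S$, the product $(S,h_1)\times\dots\times(S,h_n)$ has exactly one area minimizing surface homotopic to the diagonal. The case $n=3$ is the setting of the counterexample in \cite{Ma}.
\end{rmk}

\section{Concluding Remarks}

Our uniqueness theorems concern the area minimizer. They do not say that a generic representation has only one minimal surface. A nondegenerate critical point of $E(\cdot,\rho)$ survives all small deformations of $\rho$, whether or not it is the global minimum. In particular, Theorem 3.3 is compatible with a limit set spanning several least area planes in $\BH^3$. The exceptional set cannot be dropped from Theorem 4.3, by \cite{SS}.

The two proofs use different information. Section 4 needs a connected family of minimal surfaces on which the energy is proper. The corresponding connectedness is not available to us for $\QF$, since a path of solutions of the Gauss equation need not have quasi-Fuchsian holonomy throughout. Section 3 avoids this issue by continuing only the trace functions, which make sense for representations that are not discrete.

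We have not proved generic uniqueness for all Anosov representations of surface groups. For example, neither argument covers convex cocompact surface groups in $\BH^n$ with $n\geq4$. To extend Section 3, one would have to show that the holonomies of the associate family determine a generic minimal surface in these spaces too.

Finally, Corollaries 3.4 and 4.4 single out $\Mod(S)$-invariant open subsets of $T^*\T$ and of $\mathcal E$. They play a role similar to that of the region inside the cut locus for an exponential map. We do not know whether they are connected, or whether their fibers over $\T$ are star-shaped.

\end{document}
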